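\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\centerline{\bf \Large On the Limits of Collapsing Modified K\"ahler-Ricci Flows}
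\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\small We determine when the weak limits of the twisted K\"ahler-Ricci flow, and of Yau's metrics along a segment ending at a nef class, are independent of the initial K\"ahler class. In dimension $n$ this always holds if the numerical dimension is $0$, $1$, $n-1$ or $n$. For every other value it can fail, also for the modified flow of Zhang. In particular, we answer Tosatti's independence question for all Calabi-Yau threefolds.}
\end{abstract}

\section{Introduction}

Since Cao's parabolic proof \cite{C} of Yau's theorem \cite{Y}, the K\"ahler-Ricci flow has been used to select a distinguished representative of a cohomology class. This representative is canonical only if it does not depend on the metric from which the flow starts. We study whether this is so when the volume collapses.

Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\Omega$ be a smooth volume form of mass one. Let $\theta$ be a smooth closed real $(1,1)$-form whose class $\alpha$ is nef. Put $\omega_t=\theta+e^{-t}(\omega_0-\theta)$ and $V_t=\int_X\omega_t^n$. For $\lambda\in\{0,1\}$ the equation
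\begin{equation}\label{flow}
\frac{\partial\varphi}{\partial t}=\log\frac{(\omega_t+\ddbar\varphi)^n}{V_t\,\Omega}-\lambda\varphi,\qquad \varphi(0,\cdot)=0,
\end{equation}
has a solution with $\tom_t=\omega_t+\ddbar\varphi>0$ for all $t\ge0$ \cite{TZ} \cite{Z}. For $\lambda=0$, $\tom_t$ is the modified K\"ahler-Ricci flow of Zhang \cite{Z}. For $\lambda=1$ it is the normalized twisted flow
\begin{equation}\label{twisted}
\frac{\partial}{\partial t}\tom_t=-\Ric(\tom_t)-\tom_t+\eta,\qquad \eta=\Ric(\Omega)+\theta,
\end{equation}
which is the usual normalized flow when $\eta=0$. The elliptic counterpart is the family of K\"ahler metrics
\begin{equation}\label{yau}
\omega^{(s)}\in\alpha+s[\omega_0],\qquad (\omega^{(s)})^n=(\alpha+s[\omega_0])^n\,\Omega,\qquad s\downarrow0 .
\end{equation}
These metrics are Ricci flat when $\Ric(\Omega)=0$.

When $\alpha$ is big, (\ref{yau}) converges to a current that does not involve $\omega_0$ \cite{BEGZ}. Yuan \cite{Yu} proved the same for the modified flow when $\alpha$ is also integral and semi-positive. If $\alpha$ is pulled back from the base of a fibration, convergence and independence of $\omega_0$ are due to Song-Tian \cite{ST} for the K\"ahler-Ricci flow and to Tosatti \cite{To1} for Ricci flat metrics. In that setting the flow even converges in the Gromov-Hausdorff sense \cite{LTZ}.

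For a general nef class, the estimate of Fu-Guo-Song \cite{FGS} shows that subsequential limits have minimal singularities, but it does not identify them. Tosatti conjectured that for $\eta=0$ the flow (\ref{twisted}) has a weak limit independent of $\omega_0$ \cite[Conjecture 8.2]{To2}. For Ricci flat metrics he asked (a) whether (\ref{yau}) converges weakly and (b) whether, if so, the limit is independent of $[\omega_0]$ \cite[Question 3.2]{To3}. Filip-Tosatti \cite{FT} obtained two different limits on a K3 surface, but one of their sequences of classes does not lie on a segment. Fu-Ouyang \cite{FO} study when a nef class on a K3 surface contains only one positive current, in which case both answers are positive.

Here we settle the independence problem for general nef classes, in terms of the following notions.

\begin{definition}
The numerical dimension $m$ of a nef class $\alpha$ is the largest $k\ge 0$ with $\alpha^k\neq0$ in $H^{2k}(X,\mathbb R)$.
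\end{definition}

\begin{definition}
The limit set of (\ref{flow}), respectively of (\ref{yau}), is the set of weak limits of $\tom_{t_i}$ with $t_i\to\infty$, respectively of $\omega^{(s_i)}$ with $s_i\to0$.
\end{definition}

\begin{theorem}\label{main}
Let $2\le m\le n-2$. There are a projective manifold $X$ of dimension $n$, a nef line bundle $L$ of numerical dimension $m$, a form $\theta\in2\pi c_1(L)$, a volume form $\Omega$, and a family of K\"ahler metrics $\omega_0^\delta$ with the following property. Each of the flow (\ref{flow}) with $\lambda=0$, the flow (\ref{flow}) with $\lambda=1$, and the family (\ref{yau}) converges weakly for every $\omega_0=\omega_0^\delta$. In each of the three cases the limit takes uncountably many values as $\delta$ varies.
\end{theorem}

\begin{theorem}\label{positive}
Let $X$, $\theta$ and $\Omega$ be arbitrary, with $m\in\{0,1,n-1,n\}$. Then the limit set of (\ref{twisted}) is independent of $\omega_0$, and so is the limit set of (\ref{yau}). If $m\le1$, each of them consists of one current.
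\end{theorem}

Thus independence always holds for (\ref{twisted}) and (\ref{yau}) in dimension at most three, and it can fail in every higher dimension.

\begin{corollary}
Part (b) of Tosatti's question has a positive answer for every nef class on a Calabi-Yau threefold, and in any dimension when $m=n-1$. Both parts have a positive answer when $m=1$. On a compact K\"ahler manifold whose canonical bundle is nef of numerical dimension one, the normalized K\"ahler-Ricci flow converges weakly to a current independent of the initial metric.
\end{corollary}

\begin{remark}
In the basic fourfold of Theorem \ref{main} one has $-K_X=3L$, so the class of $\eta$ is nef and nonzero. Our examples therefore do not contradict Tosatti's conjecture or answer his question. They show that a proof for $2\le m\le n-2$ must use the hypothesis $\eta=0$ or $\Ric(\Omega)=0$. We leave those cases open. For projective manifolds the conjecture follows from \cite{ST} and the abundance theorem announced in \cite{O}. We also do not prove that the limit exists when $m=n-1$, and Theorem \ref{positive} makes no claim about the flow with $\lambda=0$.
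\end{remark}

\begin{remark}
Our convergence argument follows the idea of \cite{Yu}. The entropy of the evolving volume form yields a monotonicity formula with an integrable error, and compactness and uniqueness then identify the limit. After division by a collapsing volume, the error terms of \cite{Yu} are no longer small. We restore their decay by a rescaling that fixes the K\"ahler class, and we use the entropy as the rate of increase of a functional of the type introduced in \cite{BBGZ}. The fourfold is a higher rank version of Serre's ruled surface (see \cite{DPS}).
\end{remark}

In the second section we construct the fourfold, prove convergence, and show that the limit varies. In the third section we treat the remaining numerical dimensions.

\section{Proof of Theorem \ref{main}}

It is enough to treat $n=4$, $m=2$. For the general case, take the product with $\PP^{m-2}$ and with a flat abelian variety $(B,\omega_B)$ of dimension $n-m-2$. Add $\omega_{FS}$ to $\theta$ and $\omega_{FS}+\omega_B$ to $\omega_0$, and use the product volume form. All potentials are then pulled back from the fourfold.

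We begin with the construction and some notation. Let $a\in\CC^2$ act on $\CC^2\times\CC^3$, with coordinates $z=(z_1,z_2)$ and $(u,w)=(u_1,u_2,w)$, by the biholomorphism
$$(z,u,w)\mapsto(z+a,\ u,\ w+\bar a_1u_1+\bar a_2u_2).$$
With $\Lambda=\mathbb Z[\sqrt{-1}]^2$, the quotient $X=(\CC^2\times\PP^2)/\Lambda$ is the projectivization of a vector bundle over the abelian surface $A=\CC^2/\Lambda$, so it is projective. Let $L=\mathcal O(1)$ and $\alpha=2\pi c_1(L)$. The function
$$W=w-\bar z_1u_1-\bar z_2u_2$$
is invariant. Hence $(z,[u:W])$ identifies $X$ with $A\times\PP^2$ as a smooth manifold, and $L$ with the pullback of $\mathcal O_{\PP^2}(1)$. In particular $\alpha^2\ne0$ and $\alpha^3=0$. The translations of the factor $A$ are automorphisms of $X$. We identify $A$-invariant functions and measures on $X$ with functions and measures on $\PP^2$. Let $\Omega$ be \emph{any} invariant volume form of mass one.

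A \emph{weight} is a function $\psi(u,W)$ on $\CC^3\setminus\{0\}$ with $\psi(cu,cW)=\psi(u,W)+\log|c|^2$. It defines an invariant metric on $L$, with curvature $\ddbar\psi\in\alpha$. Set
$$\rho=\log(|u|^2+|W|^2),\qquad\theta=\ddbar\rho,\qquad \beta_\delta=\sqrt{-1}\sum_{j=1}^2\delta_j^{-2}dz_j\wedge d\bar z_j,\qquad\delta_1,\delta_2>0.$$
Let $\cP_\delta$ be the set of weights $\psi$ such that $\psi-\rho$ is $(\theta+\beta_\delta)$-plurisubharmonic on $X$. Restriction to $z=0$ shows that $\psi-\rho$ is then $\omega_{FS}$-plurisubharmonic on $\PP^2$. For smooth $\psi$ put
$$\MA_\delta(\psi)=\frac{(\beta_\delta+\ddbar\psi)^4}{6\,\alpha^2[\beta_\delta]^2},$$
viewed as a measure of total mass one on $\PP^2$. In the coordinates $\zeta_j=z_j/\delta_j$,
\begin{equation}\label{local}
\beta_\delta+\ddbar\psi=\ddbar\Big(|\zeta|^2+\psi\big(u,\ w-\delta_1\bar\zeta_1u_1-\delta_2\bar\zeta_2u_2\big)\Big).
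\end{equation}
By invariance it suffices to evaluate this along $\zeta=0$. We draw two consequences.

First, the right side of (\ref{local}) and the measure $\MA_\delta(\psi)$ extend smoothly to all $\delta\in\mathbb R^2$. For $\delta=0$ and $\psi=\rho$ they are a product metric and the Fubini-Study probability measure. So we can fix $d>0$ such that $\omega_0^\delta=\theta+\beta_\delta$ is K\"ahler for $\delta\in(0,d]^2$, and
\begin{equation}\label{third}
\int_{\PP^2}\frac{2|u_j|^2}{|u|^2+|W|^2}\,\MA_\delta(\rho)<1\qquad\text{for }\delta\in[0,d]^2,\ j=1,2.
\end{equation}
Indeed, the integral equals $2/3$ at $\delta=0$.

Second, let $g=\diag(a_1,a_2,a_0)$, with positive entries, act on $(u_1,u_2,W)$. Applying the same linear map to $(u_1,u_2,w)$ in (\ref{local}) gives
\begin{equation}\label{equiv}
\psi\circ g\in\cP_\delta\iff\psi\in\cP_{\delta'},\qquad \MA_\delta(\psi\circ g)=g^*\MA_{\delta'}(\psi),\qquad\text{where }\delta_j'=\frac{a_0\delta_j}{a_j}.
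\end{equation}
Write $\psi^r(u,W)=\psi(u,rW)$ for $0\le r\le1$. Since $\beta_{\delta/r}=r^2\beta_\delta$, the same change of variables shows that $r^2\beta_\delta+\ddbar\rho^r$ is K\"ahler for $r>0$. Thus $\alpha$ is nef, of numerical dimension two.

Fix $\delta\in(0,d]^2$ and $\lambda\in\{0,1\}$. Constants may depend on $\delta$ unless stated otherwise. Let $\varphi$ solve (\ref{flow}) with $\omega_0=\omega_0^\delta$. Then $\varphi$ is invariant, $\omega_t=\theta+e^{-t}\beta_\delta$ and $V_t=e^{-2t}V_0$. By (\ref{equiv}) there are smooth weights $\Psi_t$ in the \emph{fixed} space $\cP_\delta$ with
\begin{equation}\label{rescale}
\rho+\varphi(t)=\Psi_t^{\,r},\qquad\mu_t:=\frac{\tom_t^4}{V_t}=g_r^*\MA_\delta(\Psi_t),\qquad r=e^{-t/2},\quad g_r=\diag(1,1,r).
\end{equation}

We need two estimates before proving convergence.

\begin{lemma}\label{lip}
Let $\Psi\in\cP_\delta$, $u\neq0$ and $\kappa=(\delta_1^2|u_1|^2+\delta_2^2|u_2|^2)^{1/2}$. If $f=\Psi(u,\cdot)$ is not identically $-\infty$, then, with an absolute constant $C$,
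$$|\nabla f|\le\frac C\kappa,\qquad f(W)\le f(0)+C+2\log^+\frac{|W|}\kappa.$$
\end{lemma}

\begin{proof}
Let $W_0,b\in\CC$ with $|b|=1$. Restrict the plurisubharmonic potential in (\ref{local}) to the complex line
$$\zeta_j=-\frac{\bar b\,\delta_ju_j}{2\kappa^2}\,y,\qquad w=W_0+\frac{b}2\,y,\qquad y\in\CC.$$
We find that $f(W_0+b\,\mathrm{Re}\,y)+|y|^2/(4\kappa^2)$ is subharmonic in $y$. As $W_0$ and $b$ are arbitrary, $f+|W-W_0|^2/(2\kappa^2)$ is convex on $\CC$.

On the other hand, $f$ is subharmonic and $f-\log(1+|W|^2)$ is bounded above. Hence $\partial_Wf=\int(W-y)^{-1}d\pi(y)$ for a positive measure $\pi$ of mass at most one. So the mean of $|\nabla f|$ over any disc of radius $\kappa$ is at most $C/\kappa$. The gradient of a convex function at the center of a disc is bounded by a constant times the mean of its norm over the disc. This proves the first inequality. The second follows because $\max_{|W|=R}f$ is convex in $\log R$, with slope at most two.
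\end{proof}

\begin{lemma}\label{volume}
Along the flow, $\mu_t\le Ce^{t/4}\,\Omega$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the Laplacian of $\tom_t$. We have
\begin{equation}\label{dot}
(\partial_t-\Delta)\dot\varphi=2-e^{-t}\tr_{\tom_t}\beta_\delta-\lambda\dot\varphi\le2-\lambda\dot\varphi,
\end{equation}
and $\int(\dot\varphi+\lambda\varphi)\Omega\le0$ by Jensen's inequality. If $\lambda=1$, these give $\dot\varphi\le C$ and $\sup\varphi\le\int\varphi\,\Omega+C\le C$, which suffices.

Let $\lambda=0$. Then $\dot\varphi\le2t+C$, so (\ref{rescale}) gives $\MA_\delta(\Psi_t)\le e^{C(1+t)}\Omega$. Put $v=\Psi_t-\rho-\sup(\Psi_t-\rho)$. By \cite{Ti}, $\int e^{-2av}\Omega\le C$ for a fixed $a>0$. By \cite{Y} and \cite{K}, there is a smooth solution $\rho+v'\in\cP_\delta$ of $\MA_\delta(\rho+v')=c\,e^{-av}\Omega$, with $c\ge1/C$ and $|v'|\le C$. At a minimum point of $v-v'$ we get $c\,e^{-av}\le e^{C(1+t)}$. Hence $\osc(\Psi_t-\rho)\le C_1(1+t)$.

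Let $U$ be $\rho+\varphi-\rho^r$ minus its mean with respect to $\Omega$. Then $|U|\le C_1(1+t)$, and $\Delta U\le4$ because $r^2\beta_\delta+\ddbar\rho^r>0$. Also $\dot U\ge\dot\varphi-2$, since $|\partial_t\rho^r|\le1$ and $\int\dot\varphi\,\Omega\le0$. With $\epsilon=1/(8C_1)$, (\ref{dot}) gives $(\partial_t-\Delta)(\dot\varphi-\epsilon U)\le C-\epsilon\dot\varphi$. The maximum principle on $[0,t]\times X$ yields $\dot\varphi\le C+t/4$.
\end{proof}

Let $E_\delta$ be the Monge-Amp\`ere energy on $\cP_\delta$. For smooth weights,
\begin{equation}\label{energy}
E_\delta(\Psi)=\int_0^1\!\!\int(\Psi-\rho)\,\MA_\delta\big(\rho+x(\Psi-\rho)\big)\,dx,
\end{equation}
and $E_\delta$ extends to all of $\cP_\delta$ by decreasing approximation. It is nondecreasing, concave, and upper semicontinuous in $L^1$ \cite{BBGZ}. If it is finite and affine on a segment, then the endpoints differ by a constant \cite[\S1]{BBEGZ}. By (\ref{equiv}), for $\delta,\delta'\in(0,d]^2$,
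\begin{equation}\label{cocycle}
E_\delta(\Psi\circ g)=E_{\delta'}(\Psi)+E_\delta(\rho\circ g).
\end{equation}
Put $\cL(\psi)=\int(\psi-\rho)\Omega$ if $\lambda=0$, and $\cL(\psi)=\log\int e^{\psi-\rho}\Omega$ if $\lambda=1$. For $0\le r\le1$ define
$$\cF_r(\Psi)=E_\delta(\Psi)-\cL(\Psi^r).$$
This functional is concave and unchanged by adding a constant to $\Psi$.

\begin{proposition}\label{static}
On the compact set $\{\Psi\in\cP_\delta:\sup(\Psi-\rho)=0\}$ the map $\Psi\mapsto\Psi^0$ is continuous in $L^1$, and
\begin{equation}\label{unif}
\|\Psi^r-\Psi^0\|_{L^1}+|\cL(\Psi^r)-\cL(\Psi^0)|\le Cr.
\end{equation}
The functional $\cF_0$ attains a finite maximum $M(\delta)$ at a unique point $\Phi_\delta$ of this set. Moreover, $M(\delta)$ is bounded above uniformly for $\max(\delta_1,\delta_2)=d$.
\end{proposition}

\begin{proof}
Lemma \ref{lip} gives $|\Psi^r-\Psi^0|\le Cr|W|/|u|$, and $|W|/|u|$ is integrable on $\PP^2$. The functions $\Psi^r-\rho$ are thus nonpositive and bounded in $L^1$, and $\cL$ is Lipschitz in $L^1$ on such a set. This proves (\ref{unif}). So $\Psi\mapsto\Psi^0$ is a uniform limit of continuous maps.

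It follows that $\cF_0$ is upper semicontinuous, and it is finite at $\rho$. Hence it has a maximizer. On the segment between two maximizers $E_\delta$ is affine, so they coincide.

If $\max(\delta_1,\delta_2)=d$, then $\kappa\ge d\min(|u_1|,|u_2|)$. Jensen's inequality and the second estimate of Lemma \ref{lip} give
$$\cL(\Psi^0)\ge\int(\Psi^0-\rho)\Omega\ge\int(\Psi-\rho)\Omega-C\ge-C'.$$
These constants do not depend on $\delta$, because $\Psi-\rho$ is $\omega_{FS}$-plurisubharmonic with supremum zero. Since $E_\delta(\Psi)\le0$, we get $M(\delta)\le C'$.
\end{proof}

Now let $\sigma_t$ be the probability measure proportional to $e^{\lambda\varphi}\Omega$, and set
$$\nu(t)=\int\log\frac{\mu_t}{\sigma_t}\ \mu_t\ \ge0,\qquad G(t)=\cF_r(\Psi_t),\qquad r=e^{-t/2}.$$
For $\lambda=0$, $\nu$ is the functional of \cite{Yu}, normalized by the volume.

\begin{proposition}\label{monotone}
There are $C,a_*>0$ such that for all $t\geq 0$ and $0<a\le a_*$,
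$$G'(t)\ge\nu(t)-Ce^{-t/4},\qquad\sup_{\cP_\delta}\cF_r-G(t)\le\frac{\nu(t)}a+Ca.$$
\end{proposition}

\begin{proof}
Let $\xi=W\partial_W+\overline W\partial_{\overline W}$. Differentiating (\ref{rescale}) gives $\dot\Psi_t\circ g_r=\dot\varphi+\frac12(\xi\Psi_t)\circ g_r$. Therefore
$$G'(t)=\int\dot\varphi\,(\mu_t-\sigma_t)+\frac12\int(\xi\Psi_t)\circ g_r\ \mu_t.$$
Since $\dot\varphi-\log(\mu_t/\sigma_t)$ is constant in space, the first term is $\nu(t)+\int\log(\sigma_t/\mu_t)\,\sigma_t\ge\nu(t)$. By Lemma \ref{lip}, $|(\xi\Psi_t)\circ g_r|\le Ce^{-t/2}|W|/|u|$. By Lemma \ref{volume}, the second term is then $O(e^{-t/4})$.

Let $\Psi\in\cP_\delta$ and $v=\Psi^r-\Psi_t^{\,r}$. Add a constant to $\Psi$ so that $\int v\,\sigma_t=0$. Concavity of $E_\delta$ and convexity of $\cL$ give $\cF_r(\Psi)-G(t)\le\int v\,\mu_t$. Now $v$ is a difference of two $\omega_{FS}$-plurisubharmonic functions, and $\sigma_t\le C\Omega$. So $\int e^{2a_*|v|}\sigma_t\le C$ for a fixed $a_*>0$, by \cite{Ti}. As $v$ has mean zero, this gives $\int e^{av}\sigma_t\le1+Ca^2$ for $a\le a_*$. By Jensen's inequality,
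$$a\int v\,\mu_t\le\nu(t)+\log\int e^{av}\sigma_t\le\nu(t)+Ca^2,$$
which is the second claim.
\end{proof}

The limit will be $T_\delta=\ddbar\Phi_\delta^0$. The key point is that this current varies with $\delta$.

\begin{lemma}\label{varies}
The map $\delta\mapsto T_\delta$ is continuous and nonconstant on $(0,d]^2$.
\end{lemma}

\begin{proof}
Take $g=\diag(\delta_1/d,\delta_2/d,1)$. By (\ref{equiv}) and (\ref{cocycle}), $\Phi_\delta\circ g^{-1}$ maximizes $E_{(d,d)}(\Psi)-\cL(\Psi^0\circ g)$ on the fixed space $\cP_{(d,d)}$. The last term is jointly continuous in $(\Psi,g)$. Compactness and uniqueness of the maximizer give the continuity of $T_\delta$.

Suppose that $T_\delta$ is constant. Then all the $\Phi_\delta^0$ equal one weight $\phi(u)$, up to additive constants. Let $g_{j,\tau}$ multiply $u_j$ by $e^\tau$ and fix the other two coordinates. Put
$$h_j(\tau)=\cL(\phi\circ g_{j,\tau})-\cL(\phi).$$
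The change of variables $g_{j,\tau}$ in the integral shows that $h_j$ is smooth. By homogeneity, $h_2(\tau)=h_1(-\tau)+2\tau$, so
\begin{equation}\label{two}
h_1'(0)+h_2'(0)=2.
\end{equation}

Let $c(\delta,\tau)=E_\delta(\rho\circ g_{1,\tau})$. Formula (\ref{energy}) defines this as a smooth function on $\mathbb R^2\times\mathbb R$, with $c(\delta,0)=0$. Fix $\tau<0$ and put $\delta^k=(e^{k\tau}d,d)$. By (\ref{equiv}), $\Phi_{\delta^k}\circ g_{1,\tau}\in\cP_{\delta^{k+1}}$. Using it as a competitor and applying (\ref{cocycle}), we get
$$M(\delta^{k+1})\ge M(\delta^k)+c(\delta^{k+1},\tau)-h_1(\tau).$$
The numbers $M(\delta^k)$ are bounded above and $\delta^k\to(0,d)$. Hence $c((0,d),\tau)\le h_1(\tau)$. Divide by $\tau<0$ and let $\tau\to0$. By (\ref{third}),
$$h_1'(0)\le\partial_\tau c((0,d),0)<1.$$
Exchanging the two indices gives $h_2'(0)<1$. This contradicts (\ref{two}).
\end{proof}

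\begin{proof}[\bf Proof of Theorem \ref{main}]
By (\ref{unif}), $\sup\cF_r=M(\delta)+O(r)$, so $G$ is bounded above. The first inequality of Proposition \ref{monotone} then shows that $G(t)$ converges and that $\int_0^\infty\nu\,dt<\infty$. Choose $t_i\to\infty$ with $\nu(t_i)\to0$. The second inequality shows that the limit of $G$ is $M(\delta)$. Hence $\cF_0(\Psi_t)\to M(\delta)$ as $t\to\infty$.

Subtract constants so that $\sup(\Psi_t-\rho)=0$. Every $L^1$ cluster point of $\Psi_t$ maximizes $\cF_0$, so $\Psi_t\to\Phi_\delta$. By Proposition \ref{static}, $\Psi_t^{\,r}\to\Phi_\delta^0$ in $L^1$. Thus
$$\tom_t=e^{-t}\beta_\delta+\ddbar\Psi_t^{\,r}\longrightarrow T_\delta.$$

For (\ref{yau}), take $\lambda=0$ and $r^2=s/(1+s)$. The metric $\omega^{(s)}$ is invariant by uniqueness. So $\omega^{(s)}/(1+s)=r^2\beta_\delta+\ddbar\Psi^r$ for a smooth $\Psi\in\cP_\delta$ with $g_r^*\MA_\delta(\Psi)=\Omega$. This $\Psi$ is a critical point of the concave functional $\cF_r$, hence a maximizer. As above, $\omega^{(s)}\to T_\delta$.

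In all three cases, Lemma \ref{varies} shows that the limits form a connected set with more than one point. This set is uncountable.
\end{proof}

\section{The remaining numerical dimensions}

We now prove Theorem \ref{positive}. Write $\omega=\omega_0$ and $V(s)=(\alpha+s[\omega])^n$. Objects attached to a second initial metric $\omega'$ carry a prime.

If $\tom_t$ solves (\ref{twisted}), then $(1+e^{-t})\,\tom_{\log(1+e^t)}$ solves the same equation, has the same limit set, and lies in $\alpha+e^{-t}[\omega]$. So in this section we may assume that
\begin{equation}\label{flow2}
\tom_t=\theta+e^{-t}\omega+\ddbar\varphi,\qquad\dot\varphi=\log\frac{\tom_t^n}{V(e^{-t})\,\Omega}-\varphi,
\end{equation}
with some smooth initial potential. Replacing $\omega$ by a multiple amounts to translating $t$ in (\ref{flow2}), or rescaling $s$ in (\ref{yau}). This does not change the limit sets.

Let $P_s$ be the largest nonpositive $(\theta+s\omega)$-plurisubharmonic function. We use the following estimate \cite{FGS} \cite{GPTW}. If $0<s\le1$ and $w$ is a smooth K\"ahler potential, then
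\begin{equation}\label{fgs}
(\theta+s\omega+\ddbar w)^n=V(s)\,q\,\Omega,\quad\sup w=0,\quad\|q\|_{L^2}\le K\quad\Longrightarrow\quad|w-P_s|\le C,
\end{equation}
where $C$ depends on $K$ and the fixed data, but not on $s$. For $\lambda\in\{0,1\}$ let $v_s$ solve
$$(\theta+s\omega+\ddbar v_s)^n=V(s)\,e^{\lambda v_s}\Omega,$$
with $\sup v_s=0$ if $\lambda=0$. If $\lambda=1$, then $\int e^{v_s}\Omega=1$ bounds $\sup v_s$ on both sides. In both cases $|v_s-P_s|\le C$. Since $P_s\ge P_0$, all cluster points of $v_s$ have minimal singularities.

\begin{lemma}\label{shadow}
Along (\ref{flow2}), $\varphi$ and $\dot\varphi$ are bounded in $L^1$. If $\lambda=1$ and $v_s\to\phi$ in $L^1$ as $s\to0$, then $\varphi(t)\to\phi$ in $L^1$.
\end{lemma}

\begin{proof}
Take $\lambda=1$ and $y=v_s+\log V(s)$. With respect to the metric $\theta+s\omega+\ddbar v_s$,
$$(\Delta-1)\partial_sy=-\tr\omega,\qquad(\Delta-1)\partial_s^2y=|\omega+\ddbar\partial_sy|^2.$$
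So $y$ is increasing and concave in $s$. With $s=e^{-t}$,
\begin{equation}\label{vdot}
\partial_tv_s=s\,\partial_s\log V-s\,\partial_sy\le n.
\end{equation}
By the maximum principle, $b(t)=\min(\varphi-v_s)$ satisfies $\dot b\ge-b-\max\partial_tv_s$. Thus $\varphi\ge v_s-C$. Since also $\int(\dot\varphi+\varphi)\Omega\le0$, $\varphi$ is bounded in $L^1$.

Next, $Q=\partial_t\log\tom_t^n$ satisfies $(\partial_t-\Delta_{\tom_t})Q=-Q-|\partial_t\tom_t|^2$. So $Q\le C$, that is, $\ddot\varphi+\dot\varphi\le C$. Then $e^t(\dot\varphi-C)$ is nonincreasing, and for $t\ge1$,
$$\frac{\varphi(t+1)-\varphi(t)-C}{1-e^{-1}}\le\dot\varphi(t)-C\le\frac{\varphi(t)-\varphi(t-1)-C}{e-1}.$$
This bounds $\dot\varphi$ in $L^1$.

Suppose now that $v_s\to\phi$. Fix $\epsilon,a\in(0,\frac12)$ and put $\hat s=(1+\epsilon)s$. The measure of the compact set $D=\{v_s\ge v_{\hat s}+a\}$ tends to zero. Choose smooth positive probability densities $q$ with $\|q\|_{L^2}\le2$ and $\inf_Dq\to\infty$. Let $w$ solve the equation in (\ref{fgs}) at $\hat s$. At a maximum point of $(1-a)v_s+aw-v_{\hat s}$ we have $a^nq\le C$, so for small $s$ this point is not in $D$. As $|w-v_{\hat s}|\le C$, it follows that $v_s-v_{\hat s}\le Ca$ on $X$.

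Since $a$ is arbitrary, $v_s\le v_{\hat s}+o(1)$ uniformly. Concavity of $y$ gives
$$s\,\partial_sy\ge(n-m)\frac{\log(1+\epsilon)}\epsilon-o(1).$$
Since $\epsilon$ is arbitrary and $s\,\partial_s\log V\to n-m$, (\ref{vdot}) improves to $\partial_tv_s\le o(1)$. Hence $\liminf b\ge0$, and every cluster point $\phi_1$ of $\varphi(t)$ satisfies $\phi_1\ge\phi$.

Finally, $e^\phi\Omega$ and $e^{\dot\varphi+\varphi}\Omega$ are probability measures. Positivity of their relative entropy reads $\int(\dot\varphi+\varphi-\phi)e^\phi\Omega\le0$. Integrating this differential inequality gives $\int(\phi_1-\phi)e^\phi\Omega\le0$. So $\phi_1=\phi$.
\end{proof}

The next proof uses the Hodge index theorem in the manner of Dinh-Sibony \cite{DS}.

\begin{proposition}\label{one}
If $m\le1$ and $n\ge2$, then $v_s$ converges in $L^1$ to a limit independent of $\omega$.
\end{proposition}

\begin{proof}
Let $\phi$ and $\phi'$ be cluster points of $v_s$ and $v_s'$, with currents $T,T'\in\alpha$. The function $f=\phi-\phi'$ is defined and bounded outside their common polar set $N$. By our normalizations, it suffices to show that $f$ is constant. This is clear if $m=0$. Assume that $m=1$ and that $f$ is not constant.

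\emph{Step 1: approximation.} By \cite{De}, there are smooth $(\theta+\omega/j)$-plurisubharmonic functions $\phi_j$ and $\phi_j'$ converging pointwise and in $L^1$ to $\phi$ and $\phi'$. Let $\chi$ be smooth and equal to the identity near the range of $f$, with derivative compactly supported and between $0$ and $1$. Put $f_j=\chi(\phi_j-\phi_j')$. Then $f_j\to f$ boundedly outside $N$. For any closed positive $(1,1)$-current $R$,
\begin{equation}\label{ibp}
\begin{split}
\int\sqrt{-1}\partial f_j\wedge\dbar f_j\wedge R\wedge\omega^{n-2}&\le-\int f_j\,\ddbar(\phi_j-\phi_j')\wedge R\wedge\omega^{n-2}\\
&\le C\,(\alpha+[\omega]/j)\,[R]\,[\omega]^{n-2}.
\end{split}
\end{equation}
Taking $R=\omega$ shows that $f_j\to f$ weakly in $W^{1,2}$.

\emph{Step 2: proportional classes.} Let $S$ be a closed positive $(1,1)$-current that charges no pluripolar set and is dominated by a multiple of a positive current in $\alpha$. Then $[S]\,\alpha\,[\omega]^{n-2}=0$. By \cite{De}, $S$ is a limit of almost positive currents in its class with analytic singularities in codimension at least two. Hence $[S]^2[\omega]^{n-2}\ge0$. By the Hodge index theorem, $[S]$ is a multiple of $\alpha$.

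Apply this to the non-pluripolar part $S$ of $\theta+\ddbar\log(e^\phi+e^{\phi'})$. It is the restriction of that current to $X\setminus N$, and it is closed \cite{BEGZ}. It dominates a positive multiple of $\sqrt{-1}\partial f\wedge\dbar f$, so $S\ne0$. Thus $\alpha$ contains a positive current that charges no pluripolar set. The mass of the non-pluripolar part does not decrease when a potential becomes less singular \cite{DDL}. Therefore $T$ and $T'$ charge no pluripolar set either.

Now (\ref{ibp}) with $R=T'$ and the Cauchy-Schwarz inequality show that $fT'=\lim f_jT'$ is closed. Taking $S=(f+C)T'$, we see that $[fT']$ is a multiple of $\alpha$. Hence
\begin{equation}\label{same}
\frac{\int f\,T'\wedge\omega'^{\,n-1}}{\alpha\,[\omega']^{n-1}}=\frac{\int f\,T'\wedge\omega^{n-1}}{\alpha\,[\omega]^{n-1}}.
\end{equation}

\emph{Step 3: comparison.} For $a\in\mathbb R$ and $0<\epsilon<1$, let $\psi=(1-\epsilon)\phi+\epsilon(\phi'+a)$ and $T_\epsilon=\theta+\ddbar\psi$. The non-pluripolar product of $T_\epsilon+s\omega$ dominates $ns^{n-1}T_\epsilon\wedge\omega^{n-1}+s^n\omega^n$, which already has the full mass $V(s)$. So the two measures are equal. The comparison principle for potentials of full mass \cite{GZ} gives
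$$\int_{\{\psi<v_s\}}e^{\lambda v_s}\Omega\le\frac1{V(s)}\int_{\{\psi<v_s\}}\big(ns^{n-1}T_\epsilon\wedge\omega^{n-1}+s^n\omega^n\big).$$
Along a suitable sequence, $v_s\to\phi$ almost everywhere, and $\limsup v_s\le\phi$ everywhere by Hartogs' lemma. Apply Fatou's lemma on both sides, and then let $\epsilon\to0$:
$$\int_{\{f>a\}}e^{\lambda\phi}\Omega\le\frac1{\alpha\,[\omega]^{n-1}}\int_{\{f\ge a\}}T\wedge\omega^{n-1}.$$
Both measures have mass one, so integration in $a$ gives
$$\int fe^{\lambda\phi}\Omega\le\frac{\int f\,T\wedge\omega^{n-1}}{\alpha\,[\omega]^{n-1}}.$$
Add the same inequality for $-f$, $\phi'$, $T'$ and $\omega'$, and use (\ref{same}). We obtain
$$0\le\alpha\,[\omega]^{n-1}\int f\,(e^{\lambda\phi}-e^{\lambda\phi'})\,\Omega\le\lim_j\int f_j\,(T-T')\wedge\omega^{n-1}=-\int\sqrt{-1}\partial f\wedge\dbar f\wedge\omega^{n-1}.$$
So $f$ is constant, a contradiction.
\end{proof}

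\begin{proposition}\label{top}
Let $m\ge n-1$, and rescale $\omega'$ so that $\alpha^{n-1}[\omega']=\alpha^{n-1}[\omega]$. Then $\omega'^{(s)}-\omega^{(s)}\to0$ weakly as $s\to0$, and $\varphi'(t)-\varphi(t)\to0$ in $L^1$ as $t\to\infty$.
\end{proposition}

\begin{proof}
The normalization gives $V'(s)/V(s)\to1$. By Popovici's theorem \cite{P}, a difference $\gamma_1-\gamma_2$ of nef classes contains a K\"ahler current if $\gamma_1^n>n\gamma_1^{n-1}\gamma_2$. Fix $\epsilon>0$, and take $\gamma_1=\tau\alpha+(1+\epsilon)[\omega]$ and $\gamma_2=[\omega']$. Then
$$\gamma_1^n-n\gamma_1^{n-1}\gamma_2=\tau^n\alpha^n+n\epsilon\,\tau^{n-1}\alpha^{n-1}[\omega]+O(\tau^{n-2})>0$$
for large $\tau$. So there is a positive current
$$S_\tau=\tau\theta+(1+\epsilon)\omega-\omega'+\ddbar\psi_\tau,$$
and by \cite{De} we may assume that $\psi_\tau$ has analytic singularities.

For small $s$, comparison of classes allows us to write
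$$\frac{\omega'^{(s)}+sS_{\epsilon/s}}{1+\epsilon}=\omega^{(s)}+\ddbar v.$$
The arithmetic-geometric mean inequality gives $\Delta_{\omega^{(s)}}v\ge-2n\epsilon$. The metrics $\omega^{(s)}$ have bounded classes and the fixed normalized volume form $\Omega$. By \cite{GPSS}, their Green's functions, multiplied by the volume, are uniformly bounded below. Hence $\sup v-\int v\,\Omega\le C\epsilon$, that is, $\|v-\sup v\|_{L^1}\le C\epsilon$. The mass of $sS_{\epsilon/s}$ is $O(\epsilon+s)$. Letting $s\to0$ and then $\epsilon\to0$ proves the first claim.

For the flows, fix a large $\tau$ and put
$$k=1+\tau e^{-t},\qquad t^*=\log\frac{e^t+\tau}{1+\epsilon},\qquad H=\varphi'(t)+e^{-t}\psi_\tau-k\,\varphi(t^*).$$
Since $k+\dot k=1$ and $dt^*/dt=1/k$, equation (\ref{flow2}) gives
$$\ddbar H=\tom_t'+e^{-t}S_\tau-k\,\tom_{t^*},\qquad\dot H+H=\log\frac{(\tom_t')^n\,V(e^{-t^*})}{\tom_{t^*}^n\,V'(e^{-t})}.$$
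At a spatial maximum of $H$, the function $\psi_\tau$ is smooth and $\tom_t'\le k\,\tom_{t^*}$. There $\dot H+H\le\epsilon+o(1)$. Hence $\limsup_{t\to\infty}\sup_XH\le\epsilon$.

By Lemma \ref{shadow}, $\|k\,\varphi(t^*)-\varphi(t)\|_{L^1}\le C\epsilon+o(1)$, with $C$ independent of $\epsilon$. As $\epsilon$ is arbitrary, the positive part of $\varphi'(t)-\varphi(t)$ tends to zero in $L^1$. Exchanging the two flows finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{positive}]
For $m\ge n-1$ the limit sets agree by Proposition \ref{top}. For $m\le1$ and $n\ge2$, Proposition \ref{one} with $\lambda=0$ treats (\ref{yau}), and Proposition \ref{one} with $\lambda=1$, together with Lemma \ref{shadow}, treats (\ref{twisted}). If $n=1$, then $\alpha$ is zero or K\"ahler, so $v_s$ converges and Lemma \ref{shadow} applies again.
\end{proof}

\end{document}
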